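\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\ul}{\underline}
\title[Area tilts in a random environment]{Scaling limit for area-tilted line ensembles in a random environment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study $n$ ordered directed polymers above a hard wall. Each has its own i.i.d.\ environment, and the $i$-th is penalized by $\lambda\fb^{i-1}$ times the area below it, where $\fb>1$. For $n=1$ this is the interface model of critical prewetting in a random medium, whose exponents were predicted by Lipowsky and Fisher (1986). Without disorder, the scaling limits as $\lambda\to0$ are the Ferrari--Spohn diffusion and the Brownian ensemble of Caputo, Ioffe, and Wachtel. We determine what replaces them when disorder is present. After scaling heights by $\lambda^{-1/2}$ and time by $\lambda^{-3/4}$, the curves converge to a stationary process, characterized as the unique sublinear ground state of a variational problem in $n$ directed landscapes. This process has a limit as $n\to\infty$. For one curve we deduce exact asymptotics of the mean height and the free energy, with a universal amplitude. The results hold for exponential last passage percolation, for the log-gamma polymer, and for every i.i.d.\ model that converges to the directed landscape and satisfies a one-point moment bound.
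\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and motivation}

When a wall favors a phase that is slightly unstable in the bulk, a thin layer of that phase forms along it. In two dimensions the boundary of the layer is modeled by a nonnegative path that pays $\lambda$ per unit of enclosed area. The regime $\lambda\downarrow0$ is called \emph{critical prewetting}. Ordered families of such paths, with geometrically increasing penalties, model the level lines of a surface above a floor.

In a homogeneous medium the scaling limits are well understood. A single path has height $\lambda^{-1/3}$ and correlation length $\lambda^{-2/3}$. It converges to the Ferrari--Spohn diffusion \cite{FS,ISV}, as does the corresponding Ising interface \cite{IOSV}. Several paths with equal tilts were treated in \cite{IVW}. The Brownian ensemble with geometric tilts was constructed in \cite{CIW1,CIW2}, and its uniqueness and mixing were studied in \cite{DLZ,CG,GW}. Serio \cite{Ser} proved that random walk ensembles converge to it when the number of curves is sent to infinity last. Hegde, Kim, and Serio \cite{HKS} later allowed a growing number of log-concave walks.

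Impurities change the picture. In a random-bond medium an interface of length $L$ wanders by $L^{2/3}$, and its energy fluctuates by $L^{1/3}$ \cite{HH}. Equating this energy with the area cost $\lambda L^{5/3}$ gives the prediction of Lipowsky and Fisher \cite{LF}: the layer has height $\lambda^{-1/2}$ and correlation length $\lambda^{-3/4}$. The closest rigorous work we know is that of Basu, Ganguly, and Hammond \cite{BGH}. They found the exponents $1/2$ and $3/4$ for the roughness and facet length of a Poissonian last passage path forced to enclose a large area. Their model has no wall, and their results concern exponents rather than limit laws. The unconstrained limit of such models is the directed landscape \cite{DOV}, and half-space and periodic versions have recently been constructed \cite{DZ,ACS}. To our knowledge, the process that takes the place of the Ferrari--Spohn diffusion in a random medium has not been identified. In this paper we construct it and prove convergence to it, for one curve and for ensembles with geometric tilts.

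Our strategy comes from \cite{Ser}. There, a mixing estimate that is uniform in the mesh reduces a long interval to a fixed window. An invariance principle takes the mesh to zero in that window, and the window is enlarged only afterwards, with the help of a monotone sandwich of boundary conditions. Two inputs of \cite{Ser} are unavailable here. First, the quenched measure is asymptotically deterministic, so the resampling coupling behind the mixing estimate does not apply. Second, there is no known continuum process to converge to. One observation deals with both. Scale invariance forces the continuum free energy to be a multiple of the square root of the tilt. It is therefore differentiable, and so the highest and lowest ground states coincide. Deducing uniqueness from differentiability and monotonicity goes back to Lebowitz and Martin-L\"of \cite{LM}. We also use chaining in the manner of \cite{BSSly,DV}, and the recursion for curved maxima from \cite{CIW1,CIW2}.

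\subsection{Definitions}

Points are written as (height, time). Let $\mathbb V=\{(k,j)\in\Z^2:k+j\text{ even}\}$. A \emph{lattice path} on $\{j_0,\dots,j_1\}$ is a function $X$ with increments $\pm1$ whose graph lies in $\mathbb V$. An \emph{environment} is an i.i.d.\ family $(\omega_p)_{p\in\mathbb V}$ with all moments finite. We put $\omega(X)=\sum_{j_0\le j<j_1}\omega_{(X(j),j)}$.

Fix $\beta\in(0,\infty]$. A function $U$ on a finite set has \emph{free energy} $\beta^{-1}\log\sum e^{\beta U}$ and \emph{Gibbs measure} proportional to $e^{\beta U}$. For $\beta=\infty$ these mean the maximum and the point mass at the maximizer. In that case we assume that $\omega_p$ has no atoms, so that lattice maximizers are a.s.\ unique. Let $F(p;q)$ be the free energy of $\omega(\cdot)$ on the paths from $p$ to $q$.

For $p=(x,s)$ and $q=(y,t)$ with $s<t$ we always write $\Delta=t-s$. The directed landscape $\cL(p;q)$ is a random continuous function of such pairs. We use the following facts from \cite[Sections 10, 12, 13]{DOV}. The landscape satisfies $\cL(p;q)\ge\cL(p;o)+\cL(o;q)$ and is independent over disjoint time intervals. Its law is invariant under translations of $\R^2$ and under $\cL\mapsto\theta\cL(\theta^{-2}x,\theta^{-3}s;\theta^{-2}y,\theta^{-3}t)$. The variable $\cL(0,0;0,1)$ has the GUE Tracy--Widom law, whose mean is negative. By \cite[Corollary 10.7]{DOV}, there is a variable $R_0$ with all moments finite such that, for all $p,q$,
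\begin{equation}\label{DOV}
\big|\cL(p;q)+(y-x)^2/\Delta\big|\le R_0(1+|p|+|q|)^{1/10}\max(\Delta^{1/4},\Delta^{2/5}).
\end{equation}
The \emph{length} of a continuous $\pi:[s,t]\to\R$ is
\[
\|\pi\|=\inf_{s=t_0<\dots<t_m=t}\ \sum_{j=1}^m\cL(\pi(t_{j-1}),t_{j-1};\pi(t_j),t_j)\in[-\infty,\infty).
\]
It is additive under concatenation and upper semicontinuous for uniform convergence. Almost surely, every pair $p,q$ is joined by a \emph{geodesic}, that is, a path of length $\cL(p;q)$.

Given constants $\mu\in\R$ and $A,B>0$, define the time and height scales
\[
\tau=(B/(A\lambda))^{3/4},\qquad H=A\tau^{2/3}=(AB/\lambda)^{1/2}.
\]
The \emph{rescaled lattice} consists of the points $(x,s)$ with $(Hx,\tau s)\in\mathbb V$. On it we set
\[
\cL_\lambda(x,s;y,t)=\frac{F(Hx,\tau s;Hy,\tau t)-\mu\tau(t-s)}{B\tau^{1/3}}.
\]
We assume throughout that $\mu,A,B$ can be chosen so that the following hold.
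\begin{itemize}
\item[(H1)] For every sequence $\lambda\to0$, copies of the environment can be coupled with $\cL$ so that a.s.\ $\cL_\lambda-\cL\to0$, uniformly over lattice pairs in each compact subset of $\{s<t\}$.
\item[(H2)] There are $\kappa\in(0,1)$, $c,C>0$, and a function $g$ with $\mu-C\theta^2\le g(\theta)\le\mu-c\theta^2$ on $[-\kappa,\kappa]$, such that for every $\nu\ge1$ and all $(k,m)\in\mathbb V$ with $|k|\le\kappa m$,
\[
\|F(0,0;k,m)-mg(k/m)\|_{L^\nu}\le C_\nu m^{1/3}.
\]
\end{itemize}
Both hypotheses are known in the following two cases.
\begin{itemize}
\item \emph{Exponential last passage percolation.} Here $\beta=\infty$, $\omega_p\sim\mathrm{Exp}(1)$, and $\mu=A=B=2$. Hypothesis (H1) is \cite[Theorem 1.7]{DV}. Hypothesis (H2), with $g(\theta)=1+\sqrt{1-\theta^2}$, follows from the bound $\mathbb P(|F-mg|\ge rm^{1/3})\le Ce^{-cr}$ of \cite{LR}.
\item \emph{The log-gamma polymer} \cite{Sep}. Here $\beta=1$ and $e^{-\omega_p}$ has a Gamma law of any fixed shape. Hypothesis (H1) is the main theorem of \cite{Zh}. The same tail bound, and the curvature of $g$, are given in \cite[Section 3]{BSS}.
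\end{itemize}
Some of these references use other conventions for the endpoint weights, or measure time along a coordinate axis. This changes $\cL_\lambda$ by $o(1)$ on compact sets.

We now define the ensembles. Fix $\fb>1$, let $\omega^1,\omega^2,\dots$ be independent environments, and put $\mathbb A_n=\{\ul x:x_1\ge\dots\ge x_n\ge0\}$. Consider $n$-tuples $\ul X$ of lattice paths on $\{-N,\dots,N\}$, with values in $\mathbb A_n$ and boundary values $H\ul u$ and $H\ul v$. Let $\Q^{\ul u,\ul v}_{n,N,\lambda}$ be the Gibbs measure of
\begin{equation}\label{energy}
\sum_{i=1}^n\Big(\omega^i(X_i)-\lambda\fb^{i-1}\sum_{j=-N}^{N-1}X_i(j)\Big).
\end{equation}
We write $\E$ for the average over the environments. Put $\ul x^\lambda(t)=H^{-1}\ul X(\tau t)$, interpolated linearly.

For the limit, take independent landscapes $\cL^1,\cL^2,\dots$. For continuous $\ul\pi:[s,t]\to\mathbb A_n$ put
\[
\cA(\ul\pi)=\sum_{i=1}^n\fb^{i-1}\int_s^t\pi_i(r)\,dr,\qquad \cE(\ul\pi)=\sum_{i=1}^n\|\pi_i\|-\cA(\ul\pi),
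\]
where the length of the $i$-th curve is always measured in $\cL^i$. We call $\ul\pi$ a \emph{maximizer} if $\cE(\ul\pi)$ is finite and maximal among such paths with the same endpoints. A \emph{ground state} is a path $\R\to\mathbb A_n$ whose restriction to every compact interval is a maximizer. Theorem \ref{memory} below shows that a.s.\ exactly one ground state has top curve $o(|t|)$ as $|t|\to\infty$. We denote it by $\ul\Gamma^n=(\Gamma^n_1,\dots,\Gamma^n_n)$.

\subsection{Main results}

We first keep the number of curves fixed.

\begin{theorem}\label{main}
Let $\lambda=\lambda_N\to0$ with $a_N:=N/\tau\to\infty$, and let the boundary values satisfy $u_{N,1},v_{N,1}\le a_N/2$. Couple each $\omega^i$ with $\cL^i$ as in \textup{(H1)}, independently over $i$. Then for all $n\in\mathbb N$ and $T,\epsilon>0$,
\[
\lim_{N\to\infty}\E\,\Q^{\ul u_N,\ul v_N}_{n,N,\lambda_N}\Big(\sup_{|t|\le T}|\ul x^\lambda(t)-\ul\Gamma^n(t)|>\epsilon\Big)=0.
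\]
In particular, the annealed law of $\ul x^\lambda$ converges weakly to the law of $\ul\Gamma^n$, for the topology of uniform convergence on compact sets.
\end{theorem}

The number of curves can then be sent to infinity.

\begin{theorem}\label{infinite}
Almost surely, for each $i$, the curve $\Gamma^n_i$ increases with $n$ and converges uniformly on compact sets to a continuous curve $\Gamma_i^\infty$. The ensemble $\ul\Gamma^\infty$ is stationary, and $\E\Gamma^\infty_i(0)\le C\fb^{-(i-1)/2}$. Consequently, in the setting of Theorem \ref{main}, the top $k$ curves of $\ul x^\lambda$ converge in law to $(\Gamma^\infty_1,\dots,\Gamma^\infty_k)$ as $N\to\infty$ and then $n\to\infty$.
\end{theorem}

For one curve we obtain the amplitudes in the Lipowsky--Fisher laws. Take $n=1$, zero boundary values, and $N$ even. Let $\ell(\lambda)$ be the limit as $N\to\infty$ of $\E\Q[X(0)]$. Let $\Phi(\lambda)$ be the limit of $(2N)^{-1}$ times the expected free energy of \eqref{energy}.

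\begin{corollary}\label{amplitude}
The constant $\mathfrak m=\E\Gamma^1_1(0)$ lies in $(0,\infty)$ and does not depend on the model. As $\lambda\downarrow0$,
\[
\ell(\lambda)\sim\mathfrak m\sqrt{AB/\lambda},\qquad \mu-\Phi(\lambda)\sim2\mathfrak m\sqrt{AB\lambda}.
\]
\end{corollary}

\begin{remark}
The limit is a function of the disorder alone, and it is the same at zero and at positive temperature. Thus two samples in the same environments agree up to $o(H)$ on windows of length $O(\tau)$, even if their boundary values differ. This is the counterpart of the mixing bound in \cite{Ser}.
\end{remark}

\begin{remark}
The theorems are unconditional for the two models above. For a general weight distribution, (H1) and (H2) are part of the KPZ universality conjecture. We do not obtain a rate of mixing, and we do not let $n$ grow with $N$.
\end{remark}

The results above rest on the following statement, which says that the boundary values are forgotten. It is proved in Section \ref{secmemory}.

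\begin{theorem}\label{memory}
Fix $n\in\mathbb N$.
\begin{itemize}
\item[(a)] For each $\nu\ge1$ we have $\E\Q^{\ul u,\ul v}_{n,N,\lambda}[x_1^\lambda(r)^\nu]\le C_\nu$. The bound is uniform over small $\lambda$, all $N$, all $u_1,v_1\le N/(2\tau)$, and all $r\in2\tau^{-1}\Z$ with $|r|\le N/(2\tau)$.
\item[(b)] Almost surely there is exactly one ground state $\ul\Gamma^n$ with $\Gamma_1^n(t)=o(|t|)$. Moreover, every sequence of maximizers on intervals $[-M,M]$, $M\to\infty$, with boundary heights at most $M/2$, converges to it uniformly on compact sets.
\item[(c)] The process $\ul\Gamma^n$ is stationary and mixing. Each $\Gamma^n_i(0)$ has all moments finite and is not a.s.\ constant.
\end{itemize}
\end{theorem}

\section{Proof of convergence}\label{secconv}

Here we derive Theorems \ref{main} and \ref{infinite} and Corollary \ref{amplitude} from the results of Section \ref{secmemory}. That section uses only Section \ref{prelim}.

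\subsection{Preliminaries}\label{prelim}

Constants $c,C>0$ do not depend on $\lambda$ and may change from line to line. Subtract $\mu$ from every weight, and divide \eqref{energy} by $B\tau^{1/3}$. Since $\lambda H\tau=B\tau^{1/3}$, the area term becomes $\cA(\ul x^\lambda)$, up to a function of the endpoints, which we drop. The inverse temperature becomes $\beta_\lambda=\beta B\tau^{1/3}$. Let $\cF(S)$ be the resulting free energy of a set $S$ of configurations. Then
\begin{equation}\label{union}
\cF(S_1\cup\dots\cup S_m)\le\max_j\cF(S_j)+\beta_\lambda^{-1}\log m,
\end{equation}
and the last term is $o(1)$ when $m$ is polynomial in $\tau$. If $\cF(S)$ is at least $d>0$ below the total free energy, then $S$ has Gibbs probability at most $e^{-\beta_\lambda d}$.

The lattice measures have the Gibbs property: given the rest of the configuration, a part of it follows the Gibbs measure with the induced constraints.

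They are also monotone. Call two classes of configurations $\mathcal C,\mathcal C'$ \emph{ordered} if $\ul\pi\in\mathcal C$ and $\ul\sigma\in\mathcal C'$ imply $\ul\pi\wedge\ul\sigma\in\mathcal C$ and $\ul\pi\vee\ul\sigma\in\mathcal C'$. This holds if $\mathcal C'$ is obtained from $\mathcal C$ by raising the endpoints, raising the floor, or removing a ceiling. The lattice energies of $\ul\pi\wedge\ul\sigma$ and $\ul\pi\vee\ul\sigma$ have the same sum as those of $\ul\pi$ and $\ul\sigma$. Hence, in every environment, the Gibbs measure on $\mathcal C'$ stochastically dominates that on $\mathcal C$. For $\beta<\infty$ this follows from the four functions theorem \cite{AD}, and for $\beta=\infty$ from uniqueness of maximizers.

In the continuum, any two paths on the same interval satisfy
\begin{equation}\label{minmax}
\|\pi\wedge\sigma\|+\|\pi\vee\sigma\|\ge\|\pi\|+\|\sigma\|.
\end{equation}
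Indeed, exchanging $\pi$ and $\sigma$ on finitely many components of $\{\pi>\sigma\}$ preserves the sum of the lengths. The resulting paths converge uniformly to $\pi\wedge\sigma$ and $\pi\vee\sigma$, so upper semicontinuity gives \eqref{minmax}.

Write $\cE^\alpha$ for $\cE$ with $\cA$ replaced by $\alpha\cA$. By \eqref{minmax},
\[
\cE^{\alpha}(\ul\pi\wedge\ul\sigma)+\cE^{\alpha'}(\ul\pi\vee\ul\sigma)\ge\cE^{\alpha}(\ul\pi)+\cE^{\alpha'}(\ul\sigma)+(\alpha-\alpha')\cA\big((\ul\pi-\ul\sigma)_+\big).
\]
This gives the following \emph{comparison principle}. Let $\mathcal C,\mathcal C'$ be ordered, and suppose that $\ul\pi$ maximizes $\cE^\alpha$ on $\mathcal C$ and $\ul\sigma$ maximizes $\cE^{\alpha'}$ on $\mathcal C'$, with finite values. If $\alpha=\alpha'$, then $\ul\pi\wedge\ul\sigma$ and $\ul\pi\vee\ul\sigma$ are also maximizers on $\mathcal C$ and $\mathcal C'$, respectively. If $\alpha>\alpha'$, then $\ul\pi\le\ul\sigma$.

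We need three lemmas. The first makes (H2) uniform over all endpoints.

\begin{lemma}\label{uniform}
There are variables $R=R_\lambda\ge1$, with moments bounded uniformly in $\lambda\le1$, such that the following holds. Let $p,q$ be points of the rescaled lattice that are joined by a path, and put $W=(1+|p|\wedge|q|)^{1/10}(1+\Delta)^{1/2}$. Then
\begin{align}
\cL_\lambda(p;q)&\le RW-c(y-x)^2/\Delta,\label{upper}\\
\cL_\lambda(p;q)&\ge-RW-C(y-x)^2/\Delta\qquad\text{if }|y-x|\le\tau\Delta/(2H).\label{lower}
\end{align}
Both bounds also hold for $\cL$, for all $p,q$ and with a variable $R$ that has all moments finite.
\end{lemma}

\begin{proof}
We start in unscaled coordinates. If $q-p=(k,m)$, put $D(p,q)=F(p;q)-\mu m$, so that $D(p,q)\ge D(p,o)+D(o,q)$. For all $|k|\le m$ we have
\begin{equation}\label{allslopes}
\|(D+ck^2/m)_+\|_{L^\nu}+\|(D+Ck^2/m)_-\|_{L^\nu}\le C_\nu m^{1/3}.
\end{equation}
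For $|k|\le\kappa m$ this is (H2). For $|k|>\kappa m$, bound the first term using $D(p,q)\le D(p,q')-D(q,q')$, where $q'=q+(0,2\lceil m/\kappa\rceil)$. Bound the second term using the weight of a single path, with $C$ large.

Let $h_j=2^{\lceil2j/3\rceil}$ and $\mathbb G_j=\mathbb V\cap(h_j\Z\times2^j\Z)$ for $j\ge0$. These grids are nested. Fix a large $m_0\ge64$. For $p\in\mathbb G_j$, let $\zeta_j(p)$ be the least $\zeta\ge0$ such that
\[
-\zeta2^{j/3}-2Ck^2/m\le D(p,q)\le\zeta2^{j/3}-ck^2/(2m)
\]
for all $q\in\mathbb G_j$ with $|k|\le m$ and $2^j\le m\le m_02^j$. By \eqref{allslopes}, a given $q$ contributes at most $C_\nu(1+k^2/h_j^2)^{-1}$ to $\E\zeta_j(p)^\nu$. So these moments are bounded uniformly in $j$ and $p$.

Put $\delta_j=2^j/\tau$ and $v_j=\min(\delta_j,\delta_j^{-1})^{1/15}$. With $|p|$ measured after rescaling, define
\[
R_1=1+\sup_{j\ge0}\sup_{p\in\mathbb G_j}v_j\,\zeta_j(p)(1+|p|)^{-1/10}.
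\]
A rescaled unit square contains at most $C(1+\delta_j^{-5/3})$ points of $\mathbb G_j$. Hence for $\nu>25$ we have $\E R_1^\nu\le C_\nu+C_\nu\sum_jv_j^\nu(1+\delta_j^{-5/3})$, which is bounded uniformly in $\lambda$.

From any $p_0\in\mathbb V$ we can build a chain $p_1,\dots,p_l$ with $p_j\in\mathbb G_j$, running either forward or backward in time. Its $j$-th step has duration in $[2^j,2^{j+1})$ and displacement at most $h_j/2\le2^j$. Both ends of this step lie in $\mathbb G_{j-1}$, so it is controlled by $\zeta_{j-1}$. The chain has total duration less than $2^{l+2}$ and total displacement at most $C2^{2l/3}$.

For the upper bound, take $2^l\le m<2^{l+1}$. Run chains backward from $p$ to $p'\in\mathbb G_l$ and forward from $q$ to $q'\in\mathbb G_l$, and use
\[
D(p,q)\le D(p',q')-D(p',p)-D(q,q').
\]
For the lower bound, suppose that $|k|\le m/2$. If $m\le m_0$, use $\zeta_0(p)$. Otherwise take $2^l\le m/32<2^{l+1}$, run the chains inward, and use
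\[
D(p,q)\ge D(p,p')+D(p',q')+D(q',q).
\]
Here $p'$ and $q'$ are joined by a path if $m_0$ is large enough.

In both cases $q'-p'=(k',m')$ with $m'\asymp m$ and $|k'-k|\le Cm^{2/3}$. After rescaling, level $j$ contributes an error of at most $CR_1(1+|p|+|q|)^{1/10}\delta_j^{1/3}/v_j$. Summing over $j\le l$ proves \eqref{upper} and \eqref{lower} with $RW$ replaced by
\[
CR_1(1+|p|+|q|)^{1/10}(1+\Delta)^{2/5}.
\]
By \eqref{DOV}, the same holds for $\cL$. Finally, $|p|+|q|\le2(|p|\wedge|q|)+\Delta+|y-x|$. For any $\eta>0$, Young's inequality gives
\[
R_1|y-x|^{1/10}(1+\Delta)^{2/5}\le\eta(y-x)^2/\Delta+C_\eta R_1^2(1+\Delta)^{1/2}.
\]
So we may take $R=CR_1^2$.
\end{proof}

We will use the following consequence, which we call the \emph{tube estimate}. Suppose that $\Delta\le2$ and
\begin{equation}\label{tube}
c\rho^2/\Delta\ge4R(1+|p|+|q|)^{1/10}+2-\cL_\lambda(p;q).
\end{equation}
Then, for small $\lambda$, the paths from $p$ to $q$ that stay within $\rho$ of height $x$ have untilted free energy at least $\cL_\lambda(p;q)-\beta_\lambda^{-1}\log2$. To see this, split each of the other paths at a lattice point outside the tube. By \eqref{upper} and \eqref{union}, those paths have free energy at most $\cL_\lambda(p;q)-1$. Likewise, if \eqref{tube} holds for $\cL$, then every geodesic from $p$ to $q$ stays in the tube.

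The second lemma concerns the continuum problem. It also holds for every $\cE^\alpha$, $\alpha>0$, with the same proof.

\begin{lemma}\label{continuum}
Almost surely, the following hold.
\begin{itemize}
\item[(a)] There is a maximizer on every interval $[s,t]$ with any endpoints in $\mathbb A_n$. Its energy $G$ has $\E|G|$ bounded when the endpoints, $\Delta$, and $1/\Delta$ are bounded.
\item[(b)] A uniform limit of maximizers on $[s,t]$ is a maximizer.
\item[(c)] Fix $k,T,D$. Consider all $n\ge k$ and all maximizers on $[-T-1,T+1]$ with $\pi_1\le D$. Their top $k$ curves form an equicontinuous family on $[-T,T]$.
\end{itemize}
\end{lemma}

\begin{proof}
Continuity of the landscape, applied to the first and last terms of a partition, shows that every path satisfies
\begin{equation}\label{trim}
\limsup_{\delta\downarrow0}\|\pi|_{[s+\delta,t-\delta]}\|\le\|\pi\|.
\end{equation}
By \eqref{DOV}, on any bounded region we have $|\cL^i(p;q)+(y-x)^2/\Delta|\le R\Delta^{1/4}$ for all $i\le n$, where $R\ge1$ has all moments finite. A geodesic through a point at vertical distance $d$ from its chord must then satisfy $4d^2/\Delta\le3R\Delta^{1/4}$. So short geodesics stay within $R^{1/2}\Delta^{5/8}$ of their chords.

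We first show that any bounded $\ul x,\ul y\in\mathbb A_n$ can be connected in a time $\delta=t-s\le2^{-40}R^{-20}$ by a path $\ul\sigma$ in $\mathbb A_n$ with
\begin{equation}\label{connect}
\cE(\ul\sigma)\ge-C\big(R\delta^{1/5}+|\ul x-\ul y|^2/\delta\big).
\end{equation}
Let $\ul l$ be the linear interpolation between $\ul x$ and $\ul y$. At the times $r=s+2^{-j}\delta$ and $r=t-2^{-j}\delta$, $j\ge1$, put
\[
\sigma_i(r)=l_i(r)+(n+1-i)\min(r-s,t-r)^{3/5}.
\]
Join consecutive points by geodesics of $\cL^i$. On a piece of duration $\delta'$, the chords are at least $\delta'^{3/5}$ apart from each other and from $l_n$. The geodesics deviate from them by at most $\delta'^{3/5}/2$. Thus $\ul\sigma$ is continuous and ordered, and $\sigma_n\ge l_n$. Each geodesic has length at least $-CR\delta'^{1/5}-2|\ul x-\ul y|^2\delta'/\delta^2$. Summing these bounds and using \eqref{trim} gives \eqref{connect}.

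(a) Concatenating such connections along the straight line gives $G\ge-CR^{21}$. Also, $G$ is at most the sum of the $n$ geodesic lengths. It remains to show that the supremum is attained. Consider paths whose energy is bounded below. Splitting a curve at one time and using \eqref{upper} bounds its height. Splitting it at two times then bounds its $1/2$-H\"older norm. So these paths form a precompact set, and $\cE$ is upper semicontinuous.

(b) Let $\ul\pi^m\to\ul\pi$, and let $\ul\sigma$ be a maximizer with the endpoints of $\ul\pi$. By additivity,
\[
\frac{|\sigma_i(s+\delta)-\sigma_i(s)|^2+|\sigma_i(t)-\sigma_i(t-\delta)|^2}{\delta}\le\|\sigma_i|_{[s+\delta,t-\delta]}\|-\|\sigma_i\|+2R\delta^{1/4}.
\]
By \eqref{trim}, as $\delta\to0$ the left side tends to $0$ and $\cE(\ul\sigma|_{[s+\delta,t-\delta]})\to\cE(\ul\sigma)$. Use \eqref{connect} to attach this middle part to the endpoints of $\ul\pi^m$. Letting $m\to\infty$ and then $\delta\to0$ gives $\liminf_m\cE(\ul\pi^m)\ge\cE(\ul\sigma)$. Hence $\cE(\ul\pi)\ge\cE(\ul\sigma)$.

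(c) The construction above gives an ordered $k$-tuple $\ul\sigma$ on $[-T-1,T+1]$, with finite energy and zero endpoints, such that $\sigma_k\ge D$ on $[-T,T]$. Let $\ul\pi'$ consist of the top $k$ curves of the maximizer. Replacing $\ul\pi'$ by $\ul\pi'\vee\ul\sigma$ preserves the ordering and the endpoints, so it cannot increase the energy. By \eqref{minmax}, it follows that $\cE(\ul\pi'\wedge\ul\sigma)\ge\cE(\ul\sigma)$. The right side depends neither on $n$ nor on the maximizer. As in (a), this bounds the H\"older norm of $\ul\pi'\wedge\ul\sigma$, which equals $\ul\pi'$ on $[-T,T]$.
\end{proof}

The third lemma is the invariance principle on a fixed window. For $z>0$ write $\ul z=(nz,(n-1)z,\dots,z)$. For $w\in\R$ and $M\in\mathbb N$, let $\mathcal M^{w,z,M}$ be the set of maximizers on $[-M,M]$ when the wall is at height $w$ and both endpoints equal $w+\ul z$.

Let $M_\lambda$ be the largest element of $2\tau^{-1}\Z$ not exceeding $M$. Let $\Q^{w,z,M}_\lambda$ be the lattice Gibbs measure on $[-M_\lambda,M_\lambda]$ with the wall at $w$, and with deterministic boundary values that converge to $w+\ul z$. We extend its curves to $[-M,M]$ by constants.

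\begin{lemma}\label{invariance}
There is a countable set $\mathcal N$ such that, for all $z\notin\mathcal N$ and all $w,M,\epsilon$, under the coupling \textup{(H1)},
\[
\E\,\Q_\lambda^{w,z,M}\big(\operatorname{dist}_\infty(\ul x^\lambda,\mathcal M^{w,z,M})\ge\epsilon\big)\longrightarrow0.
\]
\end{lemma}

\begin{proof}
By translation invariance it is enough to choose $\mathcal N$ for $w=0$. For $0\le\eta<z$, let $G_z(\eta)$ be the maximal energy when consecutive curves, and the last curve and the wall, must stay at least $\eta$ apart. This is nonincreasing in $\eta$. The landscapes can be translated separately, so
\[
\E G_z(\eta)=\E G_{z-\eta}(0)-C_M\eta
\]
for a constant $C_M$. Thus $z\mapsto\E G_z(0)+C_Mz$ is nondecreasing. Let $\mathcal N$ consist of its discontinuities, for all $M\in\mathbb N$. If $z\notin\mathcal N$, then a.s.\ $G_z(\eta)\to G:=G_z(0)$ as $\eta\downarrow0$.

The variables $R_\lambda$ are tight. So it suffices to fix a typical realization of the coupling, and to prove that the Gibbs probability tends to zero along every subsequence on which the $R_\lambda$ of all $n$ environments are bounded. In the rest of the proof, constants may depend on the realization and on this bound.

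We first show that the total free energy is at least $G-o(1)$. Take a path $\ul\pi$ of finite energy with margins $\eta>0$, and fix $\rho<\eta/5$. Cut $[-M,M]$ into pieces of duration $\delta$ on which $\ul\pi$ varies by less than $\rho$. If $p,q$ are the ends of a piece of $\pi_i$, then $\cL^i(p;q)\ge\|\pi_i\|-C$, by \eqref{upper} for the parts before and after it. The constant does not depend on $\delta$.

Hence, for small $\delta$ and then small $\lambda$, condition \eqref{tube} holds for lattice approximations of every such pair $p,q$. Concatenations of paths in the tubes stay within $2\rho+o(1)$ of $\ul\pi$, so they are ordered and above the wall. By (H1), their free energy is at least $\cE(\ul\pi)-C\rho-o(1)$. Now let $\rho\to0$, optimize over $\ul\pi$, and let $\eta\to0$.

Next we bound the free energy of the configurations far from $\mathcal M^{w,z,M}$. By \eqref{upper} and \eqref{union}, those that reach height $D$ have free energy at most $C-cD^2$. Among the others, consider those in which some curve has $|x_i(r)-x_i(r')|>D'|r-r'|^{1/2}$ at two lattice times. Their free energy is at most $C(D)-cD'^2$. So, outside a set of free energy at most $G-1$, all configurations lie in a fixed compact set $\mathcal K$ of ordered paths above the wall.

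Let $\ul\sigma\in\mathcal K$ be at distance at least $\epsilon$ from $\mathcal M^{w,z,M}$. If its endpoints differ from $w+\ul z$, then for small $\lambda$ some neighborhood of $\ul\sigma$ contains no configuration. Otherwise $\cE(\ul\sigma)<G$. Then there are a partition $(t_j)$ and $\theta>0$ such that
\[
\sum_{i,j}\cL^i(\sigma_i(t_{j-1}),t_{j-1};\sigma_i(t_j),t_j)-\cA(\ul\sigma)<G-2\theta.
\]
Decompose the configurations in a small neighborhood of $\ul\sigma$ according to their values at the lattice times nearest to the $t_j$. By continuity, (H1), and \eqref{union}, their free energy is at most $G-\theta$ for small $\lambda$. Finitely many neighborhoods cover all such $\ul\sigma$. So the event in the lemma has free energy bounded away from $G$ from below, and its probability tends to zero.
\end{proof}

\subsection{Proof of Theorems \ref{main} and \ref{infinite} and Corollary \ref{amplitude}}

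\begin{proof}[Proof of Theorem \ref{main}]
Write $\Q$ for the measure in the theorem and $\ul\Gamma=\ul\Gamma^n$. Let $S^+$ be the event that $x_i^\lambda(t)>\Gamma_i(t)+\epsilon$ for some $i\le n$ and $|t|\le T$. Let $S^-$ be the event that $x_i^\lambda(t)<\Gamma_i(t)-\epsilon$ for some such $i$ and $t$. For fixed landscapes, $S^+$ is increasing and $S^-$ is decreasing.

Fix $K\notin\mathcal N$ and an integer $M>T$. For large $N$, Theorem \ref{memory}(a) shows that $x_1^\lambda(\pm M_\lambda)\le K$ except with annealed probability $C/K$, where $C$ does not depend on $M$. Condition on the configuration outside $(-M_\lambda,M_\lambda)$ and apply monotonicity. With boundary values approximating $\ul K$ from above, we get
\[
\E\Q(S^+)\le C/K+\E\Q_\lambda^{0,K,M}(S^+).
\]
By Lemma \ref{invariance}, the upper limit of the last term is at most the probability that some element of $\mathcal M^{0,K,M}$ is at least $\epsilon/2$ away from $\ul\Gamma$ on $[-T,T]$. By Theorem \ref{memory}(b), this probability tends to zero as $M\to\infty$. Letting $K\to\infty$ afterwards gives $\E\Q(S^+)\to0$.

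For $S^-$, take $z\notin\mathcal N$ and $w=-nz$, so that $w+\ul z\le0$. With boundary values approximating $w+\ul z$ from below, monotonicity gives $\Q(S^-)\le\Q^{w,z,M}_\lambda(S^-)$. Let $\ul\Gamma^{(w)}$ be the sublinear ground state for the wall at $w$. Arguing as before,
\[
\limsup_{N\to\infty}\E\Q(S^-)\le\mathbb P\Big(\sup_{|t|\le T}|\ul\Gamma(t)-\ul\Gamma^{(w)}(t)|\ge\epsilon/3\Big).
\]
By the comparison principle, the problems on $[-M,M]$ with walls and endpoints at $w$ and at $0$ have ordered maximizers. So $\ul\Gamma^{(w)}\le\ul\Gamma$, by Theorem \ref{memory}(b). Since $\ul\Gamma^{(w)}$ has the law of $\ul\Gamma+w$, we obtain $\E|\Gamma_i(t)-\Gamma^{(w)}_i(t)|=|w|$. For the same reason, the differences $\ul\Gamma-\ul\Gamma^{(w)}$, $w\in[-1,0]$, are tight in $C([-T,T],\R^n)$. Thus the right side above tends to zero as $z\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{infinite}]
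An additional bottom curve acts as a higher floor for the others. The curves above a given index act as a ceiling for the rest. Apply the comparison principle on $[-M,M]$ with zero endpoints, and then Theorem \ref{memory}(b). This gives
\[
\Gamma^n_i\le\Gamma^{n+1}_i\qquad\text{and}\qquad\Gamma^n_i\le\widetilde\Gamma^{n,i},
\]
where $\widetilde\Gamma^{n,i}$ is the top curve of the sublinear ground state of the curves $i,\dots,n$ alone. Put $\alpha=\fb^{i-1}$. By scale invariance, $\widetilde\Gamma^{n,i}$ has the law of $t\mapsto\alpha^{-1/2}\Gamma_1^{n-i+1}(\alpha^{3/4}t)$.

Let $\phi(t)=(1+|t|)^{1/2}$ and $\xi_n=\sup_t(\Gamma^n_1(t)-\phi(t))_+$, with $\xi_0=0$. Since $\phi(\fb^{3/4}t)\le\fb^{3/8}\phi(t)$, the case $i=2$ gives
\[
\Gamma_2^n\le\fb^{-1/2}\xi'+\fb^{-1/8}\phi,
\]
where $\xi'$ has the law of $\xi_{n-1}$ and is independent of $\cL^1$. For $n=1$ we read $\Gamma_2^1=0$.

Shift heights by $\fb^{-1/2}\xi'$. By independence, the shifted $\cL^1$ is again a directed landscape. Let $R'$ be its variable from Lemma \ref{uniform}. Apply Lemma \ref{ceiling}(b) below to the top curve on $[-m,m]$, with
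\[
h=\fb^{-1/8}\phi,\qquad \epsilon=(1-\fb^{-1/8})/2,\qquad K=K_0\vee R'^4.
\]
The endpoint condition holds for all large integers $m$, because $\Gamma^n_1(\pm m)=o(m^{1/2})$ by Theorem \ref{memory}(c) and Borel--Cantelli. We obtain $\xi_n\le\fb^{-1/2}\xi'+2K$. Therefore $\E\xi_n\le\fb^{-1/2}\E\xi_{n-1}+C$, with $C$ independent of $n$.

It follows that $\sup_n\E\xi_n<\infty$. As $\xi_n$ is increasing, also $\sup_n\xi_n<\infty$ a.s. By Lemma \ref{continuum}(c), the increasing sequence $(\Gamma_i^n)_{n\ge i}$ is locally bounded and equicontinuous. So it converges uniformly on compact sets. The bound on the mean follows from $\Gamma^n_i\le\widetilde\Gamma^{n,i}$ and scaling. The last assertion follows from Theorem \ref{main}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{amplitude}]
Theorem \ref{memory}(c) gives $0<\mathfrak m<\infty$. By monotonicity, $\E\Q[X(0)]$ increases with $N$, so $\ell(\lambda)$ exists. Theorem \ref{main} and the uniform integrability in Theorem \ref{memory}(a) give $\ell(\lambda)\sim\mathfrak mH$.

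The limit $\Phi$ exists by superadditivity. For even $j$, monotonicity places $\E\Q[X(j)]$ between $\ell(\lambda)$ and the central mean height for the half-length $N-|j|$. Heights at neighboring times differ by one. The $\lambda$-derivative of the free energy is $-\sum_j\Q[X(j)]$ almost everywhere. Integrating and letting $N\to\infty$, we find
\[
\Phi(\lambda')-\Phi(\lambda)=\int_{\lambda'}^\lambda\ell(u)\,du+O(\lambda),\qquad0<\lambda'<\lambda.
\]
Dropping the wall and the tilt shows that $\Phi\le\mu$. For even $m$, consider the paths that climb to height $m$, return to that height every $m$ steps, and finally descend. They show that $\Phi(\lambda')\ge m^{-1}\E F(0,0;0,m)-2m\lambda'$. So $\Phi(0+)=\mu$ by (H2), and letting $\lambda'\to0$ completes the proof.
\end{proof}

\section{Loss of memory}\label{secmemory}

\subsection{Reduction to a ceiling estimate}

Recall that $\phi(t)=(1+|t|)^{1/2}$. The next lemma says that a curve does not rise far above a Lipschitz function that dominates its floor and its endpoints.

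\begin{lemma}\label{ceiling}
Fix $i\in\mathbb N$, $L\ge1$, and $\epsilon\in(0,1]$. There are $K_0$ and $\lambda_0$ with the following property. Let $K\ge K_0$, put $\Lambda=K+\epsilon\phi$, and let $h\ge0$ be $L$-Lipschitz with $h(0)\le LK$. Suppose that the variable of Lemma \ref{uniform} for the $i$-th environment, or landscape, satisfies $R\le K^{1/4}$.
\begin{itemize}
\item[(a)] Let $\lambda\le\lambda_0$. Consider the Gibbs measure of the $i$-th lattice curve alone, on any interval, with its floor and its endpoints at most $h$. With probability at least $1-e^{-K}$, the curve is at most $h+2\Lambda$ at all lattice times.
\item[(b)] Let $\ul\pi$ be a maximizer, with the wall $\pi_{n+1}$ at any height. If $\pi_{i+1}\le h$ and the endpoints of $\pi_i$ are at most $h$, then $\pi_i\le h+2\Lambda$.
\end{itemize}
\end{lemma}

We first deduce Theorem \ref{memory} from it.

\begin{proof}[Proof of Theorem \ref{memory}]
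(a) Shift the time $r$ to $0$. The boundary values then lie below the graph of $|t|$. Put $h_i(t)=|t|+2(n+1-i)(K+\phi(t))$ for $1\le i\le n+1$, and take $L=4n$ and $\epsilon=1$. Suppose that $R\le K^{1/4}$ for all $n$ environments.

Given the other curves, $x_i^\lambda$ is dominated by a single curve above the floor $x_{i+1}^\lambda$, with the ceiling removed. Apply Lemma \ref{ceiling}(a) with $h=h_{i+1}$, for $i=n,\dots,1$ in turn. This gives $\Q(x_1^\lambda(0)>4nK)\le ne^{-K}$. Hence, for $K\ge K_0$,
\[
\E\Q(x_1^\lambda(0)>4nK)\le ne^{-K}+n\,\mathbb P(R>K^{1/4}),
\]
and (a) follows from Lemma \ref{uniform}.

(b) The same induction, with Lemma \ref{ceiling}(b), gives identically distributed variables $Y_r$, $r\in\Z$, with all moments finite and with the following property. Every maximizer on an interval $[s,t]\supset[r-1,r+1]$ with $\pi_1(s)\le r-s$ and $\pi_1(t)\le t-r$ satisfies $\pi_1\le Y_r$ on $[r-1,r+1]$. By Borel--Cantelli, $Y_r=o(|r|)$ a.s.

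Let $\mathcal G$ be the set of ground states with $\pi_1(t)=o(|t|)$. By Lemma \ref{continuum}, sequences of maximizers as in (b) exist, are precompact, and have all their limit points in $\mathcal G$. So $\mathcal G$ is nonempty, and it remains to prove that it has only one element.

Put $\Gamma^+_i=\sup_{\mathcal G}\pi_i$ and $\Gamma^-_i=\inf_{\mathcal G}\pi_i$. These curves are continuous, by Lemma \ref{continuum}(c). Their level events are projections of Borel sets, so they are measurable after completion. They are stationary, and $\Gamma_1^+(0)\le Y_0$. Write
\[
m^\pm=\sum_{i=1}^n\fb^{i-1}\E\Gamma^\pm_i(0).
\]
It suffices to show that $m^+\le m^-$.

Let $G^\alpha_K(M)$ be the maximum of $\cE^\alpha$ on $[0,M]$ with both endpoints equal to $(K,\dots,K)$. The function $M\mapsto\E G_0^\alpha(M)$ is superadditive. It is locally bounded on $[1,\infty)$ by Lemma \ref{continuum}(a). It is also negative, as we see by comparing with geodesics. So
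\[
f(\alpha)=\lim_{M\to\infty}M^{-1}\E G^\alpha_0(M)
\]
exists and is finite. Attaching connections of unit duration shows that $M^{-1}\E G_K^\alpha(M)$ has the same limit for every $K$. By scale invariance, $G_0^\alpha(M)$ has the law of $\alpha^{-1/4}G_0^1(\alpha^{3/4}M)$. Therefore
\begin{equation}\label{sqrt}
f(\alpha)=\alpha^{1/2}f(1).
\end{equation}

Take $\alpha'<\alpha<1$, and let $\ul\sigma$ attain $G^\alpha_K(M)$. Using $\ul\sigma$ as a competitor for the tilt $\alpha'$ gives
\[
(\alpha-\alpha')\cA(\ul\sigma)\le G_K^{\alpha'}(M)-G_K^\alpha(M).
\]
Let $E$ be the event that $\Gamma_1^+(0)\le K$ and $\Gamma_1^+(M)\le K$. On $E$, the comparison principle puts every element of $\mathcal G$ below $\ul\sigma$ on $[0,M]$. Hence $\ul\Gamma^+\le\ul\sigma$ there. On $E^c$ we use stationarity and the Cauchy--Schwarz inequality. This gives
\[
m^+\le\frac{\E G_K^{\alpha'}(M)-\E G_K^\alpha(M)}{(\alpha-\alpha')M}+C\,\mathbb P(Y_0>K)^{1/2}.
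\]
Let $M\to\infty$, then $K\to\infty$, and then $\alpha',\alpha\to1$. By \eqref{sqrt}, we get $m^+\le-f(1)/2$.

Now take $\alpha'>\alpha>1$, and let $\ul\sigma$ attain $G_0^\alpha(M)$. The comparison principle gives $\ul\sigma\le\ul\Gamma^-$ on $[0,M]$. Also $(\alpha'-\alpha)\cA(\ul\sigma)\ge G_0^\alpha(M)-G_0^{\alpha'}(M)$. Taking expectations and limits yields $m^-\ge-f(1)/2$. Thus $m^+\le m^-$, and $\ul\Gamma^+=\ul\Gamma^-$ at all rational times a.s. This proves (b).

(c) By uniqueness, $\ul\Gamma^n$ is a function of the landscapes that commutes with time shifts. The landscapes are stationary and independent over disjoint intervals, so $\ul\Gamma^n$ is stationary and mixing. The moments are finite because $\Gamma_1^n(0)\le Y_0$.

If $\Gamma^n_i(0)$ were a.s.\ equal to a constant $x$, then $\Gamma_i^n\equiv x$ by stationarity. The length of this path on $[0,1]$ is at most $\sum_{j<m}\cL^i(x,j/m;x,(j+1)/m)$. The sum has the law of $m^{-1/3}$ times a sum of $m$ independent Tracy--Widom variables, so it tends to $-\infty$ in probability. But ground states have finite length.
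\end{proof}

\subsection{Proof of Lemma \ref{ceiling}}

We prove (a), and then explain the change needed for (b). Constants may depend on $i,L,\epsilon$, but not on $K$ or $h$. Write $x(\cdot)$ for the curve and $\alpha=\fb^{i-1}$ for its tilt. Put $\psi=h+\Lambda$, which is $(L+1)$-Lipschitz.

Suppose that $x(r)>\psi(r)+\Lambda(r)$ at a lattice time $r$. Let $s<r<t$ be the nearest lattice times at which $x\le\psi$. For small $\lambda$, the points $p=(x(s),s)$ and $q=(x(t),t)$ lie within $2/H$ of the graph of $\psi$. Fix such $p$ and $q$, and put $\Delta=t-s$ and $\Lambda_*=\max_{[s,t]}\Lambda$. Let $S$ be the set of paths from $p$ to $q$ that exceed $\psi$ at all intermediate lattice times and exceed $\psi+\Lambda$ at one of them. We will show that $\cF(S)$ is at least $\Lambda_*$ below the free energy of all paths from $p$ to $q$ above the floor.

A point $o$ at time $u$ with height in $[0,\psi(u)+1]$ has $1+|o|\le C\Lambda(u)^2$. So, if $K_0$ is large,
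\begin{equation}\label{error}
R(1+|o|)^{1/10}\le C\Lambda(u)^{1/4+1/5}\le\Lambda(u)^{1/2}.
\end{equation}
A path in $S$ has area at least $\int_s^t\psi-\Delta$. It passes through a point that is at least $\Lambda_*-(L+2)\Delta$ higher than $p$. Split the path at that point, for which there are at most $(\tau\Delta+1)^2$ choices. By \eqref{union}, \eqref{upper}, and \eqref{error},
\begin{equation}\label{excursion}
\cF(S)\le-\alpha\int_s^t\psi-\frac c\Delta\big(\Lambda_*-(L+2)\Delta\big)_+^2+C(1+\Delta)\Lambda_*^{1/2}.
\end{equation}

For the competitors, use the $(L+2)$-Lipschitz curve
\[
\chi(u)=\psi(u)-\min\big(u-s,\ t-u,\ \Lambda(u)/2\big)\ \ge\ h(u)+\Lambda(u)/2.
\]
If $\Delta\ge1$, cut $[s,t]$ into pieces with durations in $[1/3,2]$. Take $p$, $q$, and lattice points nearest to the graph of $\chi$ as their ends. If $\Delta<1$, use the single piece from $p$ to $q$. In that case we may assume $\Delta\ge H/\tau$, since otherwise a path cannot rise by one unit and $S$ is empty. As $H/\tau\gg1/H$, in both cases every piece has slope at most $L+3$ for small $\lambda$.

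By \eqref{lower} and \eqref{error}, a piece starting at time $u$ has $\cL_\lambda\ge-C\Lambda(u)^{1/2}$. So \eqref{tube} holds with $\rho=\Lambda(u)^{1/2}$ when $K_0$ is large. Paths in this tube stay within $\Lambda(u)^{1/2}+C$ of $\chi$, and hence above $h$. Concatenating them, we see that the paths from $p$ to $q$ above the floor have free energy at least
\begin{equation}\label{competitor}
-\alpha\int_s^t\chi-C(1+\Delta)\Lambda_*^{1/2}.
\end{equation}

Next we estimate the area saved. By symmetry, assume that $|t|\ge|s|$, so that $t\ge\Delta/2$ and $\Lambda_*=\Lambda(t)$. For $u\in[t-3\Delta/8,t-\Delta/4]$ we have $u\ge t/4$, and thus $\Lambda(u)\ge\Lambda_*/2$. It follows that $\int_s^t(\psi-\chi)\ge\Delta\min(\Delta,\Lambda_*)/32$. So \eqref{competitor} exceeds the right side of \eqref{excursion} by at least
\[
c\Delta\min(\Delta,\Lambda_*)+\frac c\Delta\big(\Lambda_*-(L+2)\Delta\big)_+^2-C(1+\Delta)\Lambda_*^{1/2}.
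\]
If $\Delta\ge\Lambda_*^{3/5}$, the first term is at least $c\Delta\Lambda_*^{3/5}\ge c\Lambda_*^{6/5}$, and it dominates the last. If $\Delta<\Lambda_*^{3/5}$, the second term is at least $c\Lambda_*^{7/5}$, while the last is $O(\Lambda_*^{11/10})$. In both cases the difference is at least $\Lambda_*$ once $K_0$ is large.

By the Gibbs property, an excursion of this kind with given times $s,t$ has probability at most $e^{-\beta_\lambda\Lambda_*}$. Since $\Lambda_*\ge K+\epsilon(\phi(s)+\phi(t))/2$, the sum over all lattice times $s,t$ is at most $C\tau^2e^{-\beta_\lambda K}$. This is at most $e^{-K}$ for all $K\ge1$ when $\lambda$ is small, which proves (a).

For (b), suppose that $\pi_i(r)>\psi(r)+\Lambda(r)$ for some $r$. Let $(s,t)$ be the component of $\{\pi_i>\psi\}$ containing $r$. Write $\cE_i(\sigma)=\|\sigma\|-\alpha\int_s^t\sigma$ for paths on $[s,t]$. Using geodesics in the tubes above gives a path $\sigma\ge h$, with the same endpoints as $\pi_i|_{[s,t]}$, whose energy $\cE_i(\sigma)$ is at least \eqref{competitor}.

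The curve $\pi_i\wedge\sigma$ lies between the neighbors of $\pi_i$, so $\cE_i(\pi_i\wedge\sigma)\le\cE_i(\pi_i)$. Then \eqref{minmax} gives $\cE_i(\pi_i\vee\sigma)\ge\cE_i(\sigma)$. However, $\pi_i\vee\sigma$ exceeds $\psi$ on $(s,t)$ and exceeds $\psi+\Lambda$ at $r$. Its energy is therefore at most the right side of \eqref{excursion}, which is smaller than \eqref{competitor}. This contradiction proves (b). \qed

\end{document}
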